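\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\ts}{\theta_\star}
\newcommand{\hf}{\delta^{\mathrm{HF}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal spanning blow-ups of tight cycles]{Optimal spanning blow-ups of tight cycles under minimum degree conditions}
\author{Claude}
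\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C65. Secondary: 05C45}
\keywords{Hamiltonian cycles, hypergraphs, blow-ups, bandwidth}

\begin{abstract}
We prove that minimum pair degree $(5/9+\alpha)n^2/2$ in a $4$-uniform hypergraph on $n$ vertices forces every $n$-vertex blow-up of a tight cycle with clusters of size at most $c(\log n/\log(1/\alpha))^{1/3}$. Up to the absolute constant $c$, this is optimal in both $n$ and $\alpha$. The result follows from a bandwidth theorem for degenerate hypergraphs of arbitrary uniformity, which also confirms a conjecture of Lang and Sanhueza-Matamala.
\end{abstract}

\maketitle

\section{Introduction}

The known minimum degree conditions for tight Hamiltonian cycles force much denser spanning structures as well. The vertices of the cycle may be replaced by whole clusters, and we determine how large these clusters can be.

\subsection{Background and main result}

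A \emph{$k$-graph} is a $k$-uniform hypergraph. Its \emph{minimum $d$-degree} $\delta_d$ is the least number of edges containing a set of $d$ vertices. A \emph{tight cycle} has cyclically ordered vertices, and its edges are the sets of $k$ consecutive vertices. R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} extended Dirac's theorem asymptotically to tight cycles under conditions on $\delta_{k-1}$. For $\delta_{k-2}$ the case $k=3$ was settled in~\cite{RRRSS}. Our starting point is the case $k=4$, due to Polcyn, Reiher, R\"odl, Ruci\'nski, Schacht, and Sch\"ulke.

\begin{theorem}[\cite{source}]\label{thm:source}
Let $\alpha>0$ and let $n$ be large. If $H$ is an $n$-vertex $4$-graph with $\delta_2(H)\ge(\frac59+\alpha)\frac{n^2}2$, then $H$ has a tight Hamiltonian cycle.
\end{theorem}

Constructions of Han and Zhao~\cite{HZ} show that $5/9$ cannot be lowered. The threshold is $5/9$ whenever $d=k-2$~\cite{LS22,PRRS}, and it is $5/8$ for $d=k-3$~\cite{LSV}. Lin, Wang, Zhang, and Zhou~\cite{LWZZ} determined it when $k-d$ is odd and $d$ is at least a constant multiple of $\sqrt{k-d}$.

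The conclusion has been strengthened too. A \emph{blow-up} of a tight cycle consists of disjoint \emph{clusters} $V_1,\dots,V_m$, and its edges are the transversals of $k$ cyclically consecutive clusters. Lang and Sanhueza-Matamala introduced the \emph{framework threshold} $\hf_d(k)$, which we recall in \S\ref{sec:fw}. They conjecture that it equals the threshold for Hamiltonicity, and this is true in all the cases just listed~\cite{LS,LWZZ}. Their theorem is the closest predecessor of our work.

\begin{theorem}[\cite{LS}]\label{thm:LS}
For $1\le d<k$ and $\alpha>0$ there is $c>0$ such that, for large $n$, every $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge(\hf_d(k)+\alpha)\binom{n-d}{k-d}$ contains every $n$-vertex blow-up of a tight cycle with clusters of size at most $(\log\log n)^c$.
\end{theorem}

They conjectured that polylogarithmic clusters are possible~\cite[Conjecture~12.5]{LS}. For graphs, logarithmic clusters of approximately prescribed size were found in~\cite{LSb} (see also~\cite{WW}). We prove the conjecture, and under the hypothesis of Theorem~\ref{thm:source} we obtain the right dependence on both $n$ and $\alpha$.

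\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $c>0$ such that the following holds for all $\alpha\in(0,\frac12)$ and all $n$. Every $n$-vertex $k$-graph $H$ with $\delta_{k-2}(H)\ge(\frac59+\alpha)\frac{n^2}2$ contains every $n$-vertex blow-up of a tight cycle whose clusters have size at most
\[
c\Big(\frac{\log n}{\log(1/\alpha)}\Big)^{1/(k-1)}.
\]
\end{theorem}

The cluster sizes are prescribed exactly and need not be equal. Clusters of size one give Theorem~\ref{thm:source} for all $n\ge\alpha^{-O(1)}$.

Theorem~\ref{thm:main} is optimal up to the value of $c$, as a random perturbation of the construction in~\cite{HZ} shows. Fix $\alpha\le1/9$, and let $n=6ktm$ be large, where $m\ge6k$ and $t^{k-1}\ge3k\log n/\log(1/\alpha)$. Let $X$ consist of $2n/3$ vertices and let $j$ be the integer nearest to $2k/3$. Take all $k$-sets $e$ with $|e\cap X|\ne j$ as edges, and add every other $k$-set independently with probability $3\alpha$. With high probability the minimum $(k-2)$-degree is at least $(1-\frac49(1-3\alpha)-o(1))\frac{n^2}2\ge(\frac59+\alpha)\frac{n^2}2$. Moreover, the random edges contain no $K_{t,\dots,t}$, because $n^{kt}(3\alpha)^{t^k}=o(1)$.

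Suppose there is a spanning blow-up with $m$ clusters of size $6kt$. Round the proportion of $X$ in each cluster to $0$ or $1$ as follows. Proportions within less than $1/(6k)$ of an integer go to that integer, and the others are rounded so that their sum changes by at most one. The sums of $k$ consecutive rounded values have average within $2/3$ of $j$, and they change by at most one at a time. So one of them equals $j$. The corresponding clusters contain a $K_{t,\dots,t}$ with $j$ classes inside $X$ and $k-j$ classes outside, a contradiction.

We derive Theorem~\ref{thm:main} from a more general result, in the spirit of the bandwidth theorem for graphs~\cite{BST}. The \emph{width} of a $k$-graph $F$ is the least $b$ such that $F$ is a spanning subhypergraph of a blow-up of a tight cycle with (possibly empty) clusters of size at most $b$. The \emph{skeleton} of $F$ is the graph of all pairs contained in an edge. We call $F$ \emph{$(D,\Delta)$-sparse}, for integers $D,\Delta\ge1$, if its skeleton is $D$-degenerate and has maximum degree at most $\Delta$.

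\begin{theorem}\label{thm:width}
For every $k\ge3$ there is $C$ such that, for all $\alpha\in(0,\frac12)$ and all $D,\Delta,n$, every $n$-vertex $k$-graph $H$ with $\delta_{k-2}(H)\ge(\frac59+\alpha)\frac{n^2}2$ contains every $(D,\Delta)$-sparse $k$-graph on $n$ vertices of width at most $(\alpha^{D^{k-1}}/\Delta)^Cn$.
\end{theorem}

For example, let $F$ be a $k$-partite $k$-graph on $[n]$ in which vertices of a common edge differ by at most $b$. Then $F$ has width at most $kb$: put a vertex $x$ of the $i$th class into the cluster whose index is congruent to $i$ modulo $k$ and lies in $\lfloor x/b\rfloor+[k]$. Note that Theorem~\ref{thm:width} permits degrees polynomial in $n$. We do not claim that its dependence on $\Delta$ is optimal.

For other degree types we get the same result, except for the explicit dependence on $\alpha$.

\begin{theorem}\label{thm:general}
For $1\le d<k$ and $\alpha>0$ there are $C=C(k)$ and $\gamma>0$ such that every $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge(\hf_d(k)+\alpha)\binom{n-d}{k-d}$ contains every $(D,\Delta)$-sparse $k$-graph on $n$ vertices of width at most $(\gamma^{D^{k-1}}/\Delta)^Cn$. In particular, Theorem~\ref{thm:LS} holds with clusters of size up to $c(\log n)^{1/(k-1)}$.
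\end{theorem}

Dense random $k$-graphs show that the exponent $1/(k-1)$ is best possible. The conjecture in~\cite{LS} is stated for a wider class of hosts and for powers of cycles, and Corollary~\ref{cor:conj} proves it in that generality. We determine no new values of $\hf_d(k)$.

\subsection{Overview and organisation}

We use the absorption method~\cite{RRS} and no regularity lemma. Every vertex of $F$ that is not yet embedded carries a \emph{pin}, a short list of virtual images, and the pins of each edge span a complete $k$-partite $k$-graph, called a \emph{box}. Pins are replaced by real images one at a time. This is a form of dependent random choice; see~\cite{FS} for the method, \cite{CFS,FSSTZ} for hypergraphs, and~\cite{Lee} for graphs of small bandwidth.

The main difficulty is to connect boxes without losing in the exponent $k-1$. In Section~\ref{sec:con} we assign a box, its \emph{hub}, to almost every ordered edge of $H$. This assignment is economical enough that two versions of it, differing by a transposition of adjacent coordinates, can be made constant on a common box of optimal size (Lemma~\ref{lem:two}). Adjacent transpositions generate all permutations, so tight connectivity lifts from edges to hubs.

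Section~\ref{sec:res} sets aside a reservoir and cuts $F$ into pieces. In Section~\ref{sec:abs} we prepare vertices of $F$ that will be matched to the left-over vertices of $H$, much like the buffer vertices in~\cite{KSS} and the flexible matchings in~\cite{Mon}. Section~\ref{sec:cov} embeds the rest of $F$, guided by an exponential potential. The theorems are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}

\subsection{Notation}

Let $H=(V,E)$ be a $k$-graph. For a family $K$ of $(k-1)$-sets, $N(K)$ is the set of vertices forming an edge with every member of $K$. We define $N(x)$ for a $(k-1)$-tuple $x$ likewise. A $k$-tuple of vertices or vertex sets is \emph{complete} if each of its transversals is an edge. Neighbours, degrees, distances, and balls in $F$ refer to its skeleton.

For a $k$-tuple $x$ we write $x^-=(x_1,\dots,x_{k-1})$, and $\pi x$ arises from $x$ by permuting the coordinates according to $\pi$. The \emph{rotation} $x^{+a}$ is given by $x^{+a}_i=x_{i-a}$, with indices modulo $k$.

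A $k$-graph is \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive members share $k-1$ vertices. Maximal tightly connected subhypergraphs are \emph{tight components}. Two ordered edges are \emph{linked} if they are joined by a sequence of ordered edges in which consecutive members differ in one coordinate. In a tightly connected $k$-graph, each ordered edge is linked to some ordering of any other edge.

A $k$-graph is \emph{aperiodic} if it has a closed tight walk $y_1,\dots,y_\ell$ with $\ell\equiv1\pmod k$. Equivalently, some ordered edge $x$ is linked to $x^{+1}$. Indeed, given the walk, follow it once around while keeping the $i$th term in coordinate $i$ modulo $k$. Conversely, concatenate a sequence linking $x$ to $x^{+1}$ and append $x_k$.

\subsection{Hamilton frameworks}\label{sec:fw}

The next definition, and the idea of testing it on small random subsets, come from~\cite{LS}.

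\begin{dfn}
A \emph{Hamilton framework} for a family $\cP$ of $s$-vertex $k$-graphs assigns to each $R\in\cP$ a spanning tight component $\Phi(R)$ that is aperiodic and has a perfect fractional matching. It must be \emph{consistent}: if $R,R'\in\cP$ arise from one $(s+1)$-vertex $k$-graph by deleting different vertices, then $\Phi(R)\cup\Phi(R')$ is tightly connected.
\end{dfn}

The threshold $\hf_d(k)$ is the infimum of those $\delta$ for which, given $\eps>0$ and large $s$, the family of $s$-vertex $k$-graphs with minimum $d$-degree at least $(\delta+\eps)\binom{s-d}{k-d}$ has a Hamilton framework. All our results follow from the next theorem.

\begin{theorem}\label{thm:fw}
For every $k\ge2$ there is $C\ge3$ with the following property. Let $s\ge C$ and let $\cP$ be a family of $s$-vertex $k$-graphs with a Hamilton framework $\Phi$. Let $H=(V,E)$ be an $n$-vertex $k$-graph such that, for every $v\in V$, all but a proportion of at most $s^{-k-4}$ of the $s$-sets containing $v$ induce members of $\cP$. Then $H$ contains every $(D,\Delta)$-sparse $k$-graph on $n$ vertices of width at most $(s^{D^{k-1}}\Delta)^{-C}n$.
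\end{theorem}

It is known that $\hf_{k-2}(k)=5/9$. We need a version without an error term, so we give a proof. It adapts arguments from~\cite{AFH,CM,LS22,LS}.

\begin{lemma}\label{lem:59}
For $k\ge3$ and $s>k$, the family of $s$-vertex $k$-graphs $R$ with $\delta_{k-2}(R)>\frac59\cdot\frac{s^2}2$ has a Hamilton framework.
\end{lemma}

\begin{proof}
Let $L$ be a graph on $s$ vertices with $2e(L)>\frac59s^2$, and let its largest component $C(L)$ have $xs$ vertices. Since $2e(L)\le xs^2$ and $2e(L)\le(x^2+(1-x)^2)s^2$, we have $x>2/3$. Thus $2e(C(L))/s^2>\frac59-(1-x)^2\ge\max\{\frac49,\frac{x^2}2\}$. In particular, $C(L)$ is not bipartite.

Next, $C(L)$ has no fractional vertex cover of weight at most $s/3$. Otherwise it has one with values in $\{0,\frac12,1\}$. If $as$ vertices have value $1$, then $a\le1/3$ and
\[
2e(L)/s^2\le2ax-a^2+(\tfrac23-2a)^2+(1-x)^2.
\]
The right side is convex in each variable and is at most $5/9$ at the four points with $a\in\{0,\frac13\}$ and $x\in\{\frac23,1\}$, a contradiction.

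If $L'$ is another such graph on the same vertices, then $C(L)$ and $C(L')$ share an edge. Suppose not, and let $a,b,c,z$ be the proportions of vertices lying only in $C(L)$, only in $C(L')$, in neither, and in both. Then $a,b,c<1/3<z$. Bounding the pairs that lie in both graphs and in neither gives
\[
\tfrac{10}9<1+a^2+b^2+c^2-2ab-2cz\le1+(a-b)^2<\tfrac{10}9.
\]

Now consider $R$. For a $(k-2)$-set $S$ let $C_S$ be the largest component of the graph of pairs that form an edge with $S$. For a pair $I\subseteq[k]$ let $\cX_I$ be the set of ordered edges whose entries in $I$ form an edge of $C_S$, where $S$ consists of the other entries. The graphs $C_S$ are connected and non-bipartite, and any two share an edge. Hence all members of $\cX_I$ are linked. Fix distinct entries in the coordinates $4,\dots,k$. Each of $\cX_{12},\cX_{13},\cX_{23}$ contains more than $4/9$ of the extensions by three further vertices, so two of them intersect. By symmetry, $\cX_I$ and $\cX_{I'}$ intersect whenever $I$ and $I'$ do. Therefore all members of $\bigcup_I\cX_I$ are linked. This set is closed under rotation, so the tight component $\Phi(R)$ containing it is aperiodic.

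Suppose that $\Phi(R)$ has no fractional matching that is perfect on $V(R)$. By Farkas' lemma there is a vertex weighting $w$ with negative total and with nonnegative sum on every edge of $\Phi(R)$. Let $S$ consist of the $k-2$ lightest vertices and let $\mu<0$ be their mean weight. Then $(w-\mu)/(k|\mu|)$ yields a fractional vertex cover of $C_S$ of weight less than $s/k\le s/3$, which is impossible.

For consistency, take $S$ avoiding both deleted vertices. The two versions of $C_S$ have more than $2s/3$ vertices each, so they have a vertex in common.
\end{proof}

\begin{lemma}\label{lem:inherit}
For every $k$ there is $C_0$ such that the following holds for $1\le d<k$, $\delta\ge0$, $0<\alpha\le\frac12$, $s\ge\alpha^{-C_0}$, and $n\ge s^3$. Let $H$ be an $n$-vertex $k$-graph with $\delta_d(H)\ge(\delta+\alpha)\binom{n-d}{k-d}$ and let $v$ be a vertex. Then all but a proportion of at most $s^{-k-4}$ of the $s$-sets $S\ni v$ satisfy $\delta_d(H[S])\ge(\delta+\frac\alpha2)s^{k-d}/(k-d)!$.
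\end{lemma}

\begin{proof}
Let $x_1=v$ and let $x_2,\dots,x_s$ be independent random vertices. They are all distinct with probability at least $1/2$. Condition on distinct values in $d$ fixed positions, and count the $(k-d)$-sets of remaining random positions that complete them to an edge. The mean of this count is at least $(\delta+\frac34\alpha)s^{k-d}/(k-d)!$, and one entry affects it by at most $s^{k-d-1}$. By the bounded differences inequality, the proportion of exceptional sets is at most $2s^d\exp(-\alpha^2s/(8\,k!^2))\le s^{-k-4}$.
\end{proof}

\subsection{Cascades}

In this subsection $T$ is a positive integer, $Q\ge1$, and $\Omega_1,\dots,\Omega_j$ are finite probability spaces. A \emph{random grid} is the product $A_1\times\dots\times A_j$, where each $A_i$ consists of $T$ samples from $\Omega_i$ and all samples are independent.

\begin{dfn}
For $j=0$, every map on the one-point product is a \emph{$Q$-cascade}. For $j\ge1$, a map $\chi$ on $\Omega_1\times\dots\times\Omega_j$ is a \emph{$Q$-cascade} if this product splits into at most $Q$ \emph{classes}, on each of which $\chi(x)$ agrees with some $Q^T$-cascade evaluated at $(x_1,\dots,x_{j-1})$.
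\end{dfn}

Restrictions of cascades to subproducts are cascades, and a pair of $Q$-cascades is a $Q^2$-cascade. The first lemma is the convexity argument of Erd\H os~\cite{Erd} with a pigeonhole step on every level; compare also~\cite{CFS2}.

\begin{lemma}\label{lem:one}
Let $W\subseteq\Omega_1\times\dots\times\Omega_j$ have measure $\delta$ and let $\chi$ be a $Q$-cascade. With probability at least $(\delta/Q^j)^{T^j}$, a random grid lies in $W$ and $\chi$ is constant on it.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. For $j\ge1$, some class meets $W$ in a set $W'$ of measure at least $\delta/Q$. By convexity, the set $\{x\colon\{x\}\times A_j\subseteq W'\}$ has expected measure at least $(\delta/Q)^T$. Induction and convexity give the lower bound $((\delta/Q)^T/Q^{T(j-1)})^{T^{j-1}}$, as claimed.
\end{proof}

The point of the second lemma is that the exponent is still of order $T^j$.

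\begin{lemma}\label{lem:two}
In the situation of Lemma~\ref{lem:one}, let $\chi'$ be a $Q$-cascade for the order of the factors in which $\Omega_i$ and $\Omega_{i+1}$ are interchanged. With probability at least $(\delta/(4Q^{2j}))^{3T^j}$, a random grid lies in $W$ and both $\chi$ and $\chi'$ are constant on it.
\end{lemma}

\begin{proof}
Choose $W'\subseteq W$ of measure at least $\delta/Q^2$ inside one class of $\chi$ and one class of $\chi'$. If $j>i+1$, then both orders end with $\Omega_j$, and induction as above gives the bound
\[
\big((\delta/Q^2)^T/(4Q^{2T(j-1)})\big)^{3T^{j-1}}\ge\big(\delta/(4Q^{2j})\big)^{3T^j}.
\]

So let $j=i+1$ and write points as $(a,y,z)$ with $y\in\Omega_{j-1}$ and $z\in\Omega_j$. On $W'$, the map $\chi$ is a $Q^T$-cascade in $(a,y)$ and $\chi'$ is a $Q^T$-cascade in $(a,z)$. For fixed $a$, their classes split each of $\Omega_{j-1}$ and $\Omega_j$ into at most $Q^T$ parts. Let $\delta_a$ be the measure of the fibre of $W'$ over $a$. Discarding the parts of measure less than $\delta_a/(4Q^T)$ loses at most half of this fibre. So the fibre has relative density at least $\delta_a/2$ in the product of two remaining parts. By Lemma~\ref{lem:one} with $Q=1$, the probability that $A_{j-1}$ and $A_j$ lie in these parts and $\{a\}\times A_{j-1}\times A_j\subseteq W'$ is at least
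\[
\big(\delta_a/(4Q^T)\big)^{2T}(\delta_a/2)^{T^2}\ge\big(\delta_a/(4Q)\big)^{3T^2}.
\]
Average over $a$ and select the best of the at most $Q^{2T}$ pairs of classes, say $P$ and $P'$. Let $W''$ be the set of all $a$ with
\[
\{a\}\times A_{j-1}\subseteq P,\qquad\{a\}\times A_j\subseteq P',\qquad\{a\}\times A_{j-1}\times A_j\subseteq W'.
\]
Its expected measure is at least $(\delta/(4Q^4))^{3T^2}$. On $W''\times A_{j-1}\times A_j$ the pair $(\chi,\chi')$ is a $Q^{2T^2}$-cascade in $a$. Lemma~\ref{lem:one} and convexity now give the bound
\[
\Big(\big(\delta/(4Q^4)\big)^{3T^2}Q^{-2T^2(j-2)}\Big)^{T^{j-2}}\ge\big(\delta/(4Q^{2j})\big)^{3T^j}.\qedhere
\]
\end{proof}

\subsection{Pins and states}

The following assumptions are in force until the end of Section~\ref{sec:cov}.

\begin{setup}\label{setup}
Let $\cP$, $\Phi$, and $H=(V,E)$ be as in Theorem~\ref{thm:fw}, with $s$ large in terms of $k$. Put
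\begin{gather*}
q=s^{2k+5},\quad T=4000kD,\quad M=q^{3T^{k-1}},\quad\theta=\big(q^{T^{k-1}}\Delta\big)^{-100k},\\
\zeta=\theta^8,\quad\eta=\theta^{10},\quad\xi=\theta^{40},\quad\ts=\theta\xi^{4k},\quad\tau=\theta^{200k},\quad\rho=\theta^{201k}.
\end{gather*}
Let $F$ be a $(D,\Delta)$-sparse $k$-graph on $n$ vertices of width $b\le\theta^{500k}n$, with clusters $V_1,\dots,V_m$. The \emph{label} $\lambda(u)\in[k]$ of $u\in V_j$ is $j$ modulo $k$.
\end{setup}

Every edge of $F$ that avoids $V_1$ has $k$ different labels. In our estimates we use that $n\ge\theta^{-500k}$, and that $q$, $M$, $(3T\Delta)^k$, and all constants depending only on $k$ are at most $\theta^{-1/50}$.

A \emph{space} is a probability space whose points are nonempty subsets of $V$ of size at most three. A set $X\subseteq V$ is regarded as the uniform space of its singletons. A \emph{pin} $P$ consists of a space and a list of $T$ of its points, and $V(P)$ is the union of these points. A \emph{random pin} has independent entries.

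\begin{dfn}
Let $0<\nu\le\theta$. A set $S\subseteq V$ \emph{$\nu$-traps} a pin $P$ if there is a family $K$ of $(k-1)$-subsets of $S$ such that $V(P)\subseteq N(K)$, while a random point of the space of $P$ is contained in $N(K)$ with probability less than $\nu$.

The pin $P$ is \emph{$(\nu,i)$-free over $S$} if, for independent uniform $y_1,\dots,y_i\in V$, the set $S\cup\{y_1,\dots,y_i\}$ $\nu$-traps $P$ with probability at most $\rho^{i+1}$. We abbreviate $(\nu,8D)$-free to \emph{$\nu$-free}.
\end{dfn}

Freeness is preserved when $S$ or $\nu$ decreases, and a pin that is $(\nu,i)$-free over $S$ is not $\nu$-trapped by $S$. To be free over some pins means to be free over the union of their vertex sets.

\begin{lemma}\label{lem:free}
If $|S|\le3kT$, then a random pin from any space fails to be $\nu$-free over $S$ with probability at most $\nu^{T/2}$.
\end{lemma}

\begin{proof}
For fixed $y_1,\dots,y_{8D}$ there are at most $2^{(4kT)^{k-1}}\le1/\theta$ families $K$, and each of them witnesses trapping with probability at most $\nu^T$. By Markov's inequality, the failure probability is at most $\theta^{-1}\rho^{-8D-1}\nu^T\le\nu^{T/2}$.
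\end{proof}

A \emph{box} is a $k$-tuple of pins whose vertex sets form a complete tuple. Boxes $Q$ and $Q'$ are \emph{$\nu$-adjacent} if they differ in at most one coordinate and, for every $i$, both $Q_i$ and $Q'_i$ are $\nu$-free over the pins $Q_j,Q'_j$ with $j\ne i$. A \emph{$\nu$-walk} of length $\ell$ is a sequence $Q^0,\dots,Q^\ell$ in which consecutive boxes are $\nu$-adjacent. Permuting the coordinates of all its boxes in the same way gives another $\nu$-walk.

\begin{dfn}
In a \emph{$\nu$-state} every vertex $u$ of $F$ is either \emph{embedded}, with an image $y\in V$, or \emph{pinned}, with a pin $P$. Its \emph{value} is $\{y\}$ or $V(P)$, respectively, and $S_u$ denotes the union of the values of its neighbours. We require that
\begin{enumerate}
\item the images are distinct,
\item the values of the vertices of each edge of $F$ form a complete tuple,
\item and every pinned vertex $u$ has $j\le8D$ embedded neighbours and a pin that is $(\nu,8D-j)$-free over $S_u$.
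\end{enumerate}
\end{dfn}

Every $\theta$-state is a $\ts$-state. For a vertex $u$, let $K_u$ consist of the transversals of the values of $e\setminus\{u\}$, for all edges $e\ni u$ of $F$, and put $N_u=N(K_u)$. If $u$ has the pin $P$, then $V(P)\subseteq N_u$ and $S_u$ does not $\nu$-trap $P$. Hence
\begin{equation}\label{eq:cand}
\text{a random point of the space of $P$ lies in $N_u$ with probability at least $\nu$.}
\end{equation}
We modify states by two operations.

\begin{lemma}[Embedding]\label{lem:embed}
Let $u$ be pinned in a $\nu$-state, and suppose that each pinned neighbour of $u$ has fewer than $8D$ embedded neighbours. For all but at most $\tau n$ of the vertices $y\in N_u$ that are not yet images, embedding $u$ onto $y$ gives a $\nu$-state.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) are clear. If $i\ge1$ and a pin is $(\nu,i)$-free over $S$, then by Markov's inequality it is $(\nu,i-1)$-free over $S\cup\{y\}$ for all but at most $\rho n$ vertices $y$. So condition (iii) excludes at most $\Delta\rho n\le\tau n$ vertices.
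\end{proof}

\begin{lemma}[Repinning]\label{lem:repin}
Let $Q^0,\dots,Q^\ell$ be a $\nu$-walk and let $C\subseteq V(F)$. Suppose that in a $\nu$-state every vertex $u$ within distance $2\ell+1$ of $C$ lies outside $V_1$ and has the pin $Q^0_{\lambda(u)}$. Give every vertex $u$ at distance $j<2\ell$ from $C$ the new pin $Q^{\ell-\lfloor j/2\rfloor}_{\lambda(u)}$. The result is a $\nu$-state.
\end{lemma}

\begin{proof}
Only the conditions at vertices $u$ within distance $2\ell$ of $C$ are affected. Such a vertex and its neighbours are all pinned, and their pins come from two consecutive boxes of the walk. The neighbours have labels different from $\lambda(u)$, which gives (iii). The two boxes differ in at most one coordinate, so the pins of an edge containing $u$ form one of them. This gives (ii).
\end{proof}

\section{Connecting lemma}\label{sec:con}

\subsection{Hubs}

We first assign a $k$-tuple $Z(x)$ of pins with space $V$ to every $x\in V^{k-1}$. These tuples are the \emph{hubs}. For a $k$-tuple $x$ we write $Z(x)=Z(x^-)$.

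\begin{lemma}\label{lem:hubs}
There are such a map $Z$ and a set $\Sigma\subseteq V^{k-1}$ with the following properties.
\begin{enumerate}
\item There are at most $M$ hubs, and $Z$ is a $q^3$-cascade on $V^{k-1}\times\Omega$ for every space $\Omega$.
\item If $x\in\Sigma$ and $0\le j<k$, then $(x_1,\dots,x_j,Z_{j+1}(x),\dots,Z_k(x))$ is complete.
\item At most $2kn^k/q$ ordered edges $x$ have $x^-\notin\Sigma$.
\item Let $\nu\in\{\theta,\ts\}$ and let $A_1,\dots,A_{k-1}$ be independent random pins from $V$. With probability at least $1-\nu^{T/4}$, every pin of every hub is $\nu$-free over the other pins of that hub together with $A_1,\dots,A_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in[k]$ take a list of $n_i=q^{T(T+1)^{k-i}}$ random pins from $V$, all independent. Note that $n_i\le q^{3T^{k-i+1}}$ and $\prod_{j>i}n_j=q^{(T+1)^{k-i}-1}$.

For $i=k,\dots,1$ in turn, let $Z_i(x)$ be the first pin $P$ in the $i$th list for which
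\[
(x_1,\dots,x_{i-1},P,Z_{i+1}(x),\dots,Z_k(x))
\]
is complete. If there is none, step $i$ \emph{fails}, and we take the first pin in the list. Let $\Sigma$ be the set of all $x$ for which no step fails. Then (ii) holds. Given $Z_{i+1}(x),\dots,Z_k(x)$, the pin $Z_i(x)$ depends only on $x_1,\dots,x_{i-1}$ and takes at most $n_i$ values. This gives the cascade property and bounds the number of hubs by $\prod_{j>1}n_j\le M$.

If $x$ is an ordered edge and step $i$ is the first to fail, then $(x_1,\dots,x_i,Z_{i+1}(x),\dots,Z_k(x))$ is complete. Fix $x_1,\dots,x_{i-1}$ and one pin from each of the lists $i+1,\dots,k$, and suppose that $\delta n$ choices of $x_i$ make this tuple complete. The $i$th list has no suitable pin with probability $(1-\delta^T)^{n_i}$, and $\delta(1-\delta^T)^{n_i}\le\delta\exp(-n_i\delta^T)\le n_i^{-1/T}$. So the expected number of ordered edges counted in (iii) is at most
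\[
n^k\sum_in_i^{-1/T}\prod_{j>i}n_j=kn^k/q.
\]
Thus (iii) holds with probability at least $1/2$.

There are at most $M^T$ ways to pick one position from each list. By Lemma~\ref{lem:free}, the failure probability in (iv) has expectation at most $kM^T\nu^{T/2}\le\nu^{T/4}/8$. Hence (iv) holds for both values of $\nu$ with probability at least $3/4$.
\end{proof}

Fix $Z$ and $\Sigma$. A box $A$ is \emph{$\nu$-attached} to a hub $Z'$ if the tuples $(A_1,\dots,A_j,Z'_{j+1},\dots,Z'_k)$, for $j=0,\dots,k$, form a $\nu$-walk. We call spaces $\Omega_1,\dots,\Omega_k$ \emph{$\theta$-admissible} if the first $k-1$ of them equal $V$, and \emph{$\ts$-admissible} if the first $k-1$ of them are subsets of $V$ of size at least $\xi n$.

\begin{lemma}\label{lem:attach}
Let $\nu\in\{\theta,\ts\}$ and let $A_1,\dots,A_k$ be independent random pins from $\nu$-admissible spaces. The following holds with probability at least $1-2\theta^{T/4}$. If $A$ is a box, $A_1\times\dots\times A_{k-1}\subseteq\Sigma$, and $Z$ is constant on this product, then $A$ is $\nu$-attached to the corresponding hub.
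\end{lemma}

\begin{proof}
The event in Lemma~\ref{lem:hubs}(iv) fails with probability at most $\theta^{T/4}$. For $\nu=\ts$ this uses $\ts^{T/4}\xi^{-kT}=\theta^{T/4}$. By Lemma~\ref{lem:free}, except with probability $kM\theta^{T/2}\le\theta^{T/4}$, every $A_i$ is $\theta$-free over the other pins of $A$ together with those of any one hub. These two events give all the required freeness, because no pin of the hub has to be free over $A_k$. Completeness follows from Lemma~\ref{lem:hubs}(ii).
\end{proof}

\subsection{A connected family of hubs}

Put $p=s+k-1$ and $\ell_0=2k\cdot k!\,M$.

\begin{prop}[Connecting lemma]\label{prop:con}
There is a set $\Gamma\subseteq\Sigma$ with the following properties, where $\cZ=Z(\Gamma)$.
\begin{enumerate}
\item Any two rotations of members of $\cZ$ are joined by a $\theta$-walk of length $\ell_0$.
\item We have $|N(x)|\ge n/q$ for all $x\in\Gamma$.
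\item Let $G$ consist of the edges of $H$ having an ordering $x$ with $x^-\in\Gamma$. Let $v\in V$ and let $x_1,\dots,x_p$ be independent uniform vertices. With probability at least $1-s^{-2}$, the vertices $v,x_1,\dots,x_p$ are distinct and induce a subhypergraph of $G$ with a perfect fractional matching.
\item Let $J$ be the graph of all pairs of vertices contained in $N(x)$ for at least $n^{k-1}/q$ tuples $x\in\Gamma$. Then $e_J(X,X')\ge|X||X'|/q$ for every partition $V=X\cup X'$.
\end{enumerate}
\end{prop}

\begin{proof}
For a transposition $\pi$ of adjacent coordinates, let $W_\pi$ be the set of ordered edges $x$ such that $x^-,(\pi x)^-\in\Sigma$, but no $\theta$-walk of length $2k$ joins $Z(x)$ to $\pi Z(\pi x)$. We claim that $|W_\pi|<n^k/q$. Otherwise we apply Lemma~\ref{lem:two} to the maps $x\mapsto Z(x)$ and $x\mapsto Z(\pi x)$. With probability at least
\[
(4q^{6k+1})^{-3T^k}\ge q^{-21kT^k}>4\theta^{T/4},
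\]
a random tuple $A$ of pins from $V$ spans a grid in $W_\pi$ on which both maps are constant, say with values $Z'$ and $Z''$. By Lemma~\ref{lem:attach} we can choose such an $A$ so that $A$ is $\theta$-attached to $Z'$ and $\pi A$ is $\theta$-attached to $Z''$. This gives a $\theta$-walk of length $2k$ from $Z'$ through $A$ to $\pi Z''$, contrary to the definition of $W_\pi$.

Obtain $H'$ from $H$ by deleting every edge that has an ordering $x$ with $x^-\notin\Sigma$, or $|N(x^-)|<n/q$, or $x\in W_\pi$ for some $\pi$. The deleted edges have at most $3k\cdot k!\,n^k/q$ orderings in total.

Consider the graph on the at most $k!\,M$ permuted hubs in which two of them are joined when there is a $\theta$-walk of length $2k$ between them. Write $\sim$ for lying in the same component. This relation is invariant under permuting coordinates. For every ordered edge $x$ of $H'$ we have
\begin{equation}\label{eq:equi}
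Z(\pi x)\sim\pi Z(x)
\end{equation}
for adjacent transpositions $\pi$, and therefore for all permutations. If two ordered edges $x,x'$ of $H'$ differ in one coordinate, and $\pi$ moves this coordinate to the end, then $\pi Z(x)\sim Z(\pi x)=Z(\pi x')\sim\pi Z(x')$. Consequently,
\begin{equation}\label{eq:lift}
Z(x)\sim Z(x')\quad\text{whenever $x$ and $x'$ are linked in $H'$.}
\end{equation}

Next we select a tight component of $H'$. Put $\eps=s^{-k-4}$ and let $x_1,\dots,x_{2s}$ be independent uniform vertices. Except with probability
\[
4s^2/n+(2s)^k\cdot3k\cdot k!/q+(s+1)\eps\le2s\eps,
\]
they are distinct, they span no deleted edge, and any $s$ consecutive ones induce a member of $\cP$. By consistency, the frameworks of the first $s$ and of the last $s$ vertices then lie in the same tight component of $H'$. Fixing the first $s$ vertices suitably, we obtain a tight component $G_0$ of $H'$ such that $s$ independent uniform vertices form a \emph{typical} set with probability at least $1-2s\eps$. Here an $s$-set $S$ is typical if $H[S]\in\cP$ and $\Phi(H[S])\subseteq G_0$.

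Since $G_0$ is aperiodic, it has an ordered edge $x$ linked to $x^{+1}$. The set $\cX$ of ordered edges linked to $x$ in $G_0$ is closed under rotation and contains an ordering of every edge of $G_0$. Put $\Gamma=\{y^-\colon y\in\cX\}$. Then every $(k-1)$-subset of an edge of $G_0$ has an ordering in $\Gamma$, and (ii) holds. Assertion (i) follows from \eqref{eq:equi} and \eqref{eq:lift}. Here shorter walks can be padded, because the hub of an ordered edge of $H'$ lies on a walk of length $2k$ and so is $\theta$-adjacent to itself.

Say that a vertex $v\notin S$ \emph{adheres} to a typical set $S$ if it forms an edge of $H$ with $k-1$ vertices of some edge of $\Phi(H[S])$. This is the case whenever replacing one vertex of $S$ by $v$ gives a set inducing a member of $\cP$. Indeed, consistency provides a tight sequence of edges in $H[S\cup\{v\}]$ from $\Phi(H[S])$ to an edge containing $v$, and the sequence stays in the component $\Phi(H[S])$ until $v$ first appears. So for every $v$, with probability at least $1-3s\eps$, the set $\{x_1,\dots,x_s\}$ is typical and $v$ adheres to it.

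Except with probability $\binom ps3s\eps+(p+1)^2/n\le s^{-2}$, the vertices in (iii) are distinct, all $s$-subsets of $\{x_1,\dots,x_p\}$ are typical, and $v$ adheres to them. Then $v$ lies in an edge of $G$ among these vertices, and the other $s$ vertices have a perfect fractional matching in $G_0\subseteq G$. This proves (iii).

For (iv), choose $v\in X$, $v'\in X'$, and $x_1,\dots,x_s\in V$ uniformly and independently. With probability at least $1/2$, the set $S=\{x_1,\dots,x_s\}$ is typical and both $v$ and $v'$ adhere to it. In this case some $(k-1)$-subset of an edge of $\Phi(H[S])$ forms edges with a vertex of $X$ and with a vertex of $X'$, both from $S\cup\{v,v'\}$. For otherwise, no coordinate changes sides between linked ordered edges of $\Phi(H[S])$. By aperiodicity and tight connectivity, all its edges would then lie on one side, and one of $v,v'$ could not adhere.

There are at most $(s+2)^{k+1}$ choices for the positions of these $k+1$ vertices. Hence the triples $(x,y,y')$ with $x\in\Gamma$ and $y,y'\in N(x)$ have density at least $\frac12(s+2)^{-k-1}\ge2/q$ in $V^{k-1}\times X\times X'$. The pairs $yy'\notin J$ contribute at most $1/q$, and (iv) follows.
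\end{proof}

\begin{cor}\label{cor:box}
Let $\nu\in\{\theta,\ts\}$ and let $\Omega_1,\dots,\Omega_k$ be $\nu$-admissible. If the complete tuples $x$ with $x^-\in\Gamma$ have measure at least $q^{-2}$ in their product, then some box with these spaces is $\nu$-attached to a member of $\cZ$.
\end{cor}

\begin{proof}
Combine Lemmata~\ref{lem:one} and~\ref{lem:attach}, using $(q^{-2-3k})^{T^k}>2\theta^{T/4}$.
\end{proof}

\section{Reservoir and cores}\label{sec:res}

\begin{lemma}[Reservoir lemma]\label{lem:res}
There is a set $\cR\subseteq V$ with $|\cR|\le2\zeta n$ such that, in every state, $|N_u|\ge\ts\xi n$ implies $|N_u\cap\cR|>4\tau n$.
\end{lemma}

\begin{proof}
Include every vertex independently with probability $\zeta$. A family $K_u$ involves at most $3T\Delta$ vertices, so there are at most $n^{1/\theta}$ possible sets $N_u$. By Chernoff's inequality, each of size at least $\ts\xi n$ meets $\cR$ in at least $\ts\xi\zeta n/2>4\tau n$ vertices, except with probability $\exp(-\tau n)\le\exp(-n^{3/5})$. The same estimate covers the size of $\cR$, and a union bound finishes the proof.
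\end{proof}

We turn to $F$. The following layering of a degenerate graph is the one used by Lee~\cite{Lee2}. Put $Y_0=V(F)$, and let $Y_{i+1}$ be the set of vertices of $Y_i$ with more than $4D$ neighbours in $Y_i$. Degeneracy gives $|Y_{i+1}|\le|Y_i|/2$. The \emph{depth} of $u$ is the largest $i$ with $u\in Y_i$. The neighbours of greater depth are the \emph{parents} of $u$, and iterated parents are \emph{ancestors}.

Some vertices of depth $0$, at pairwise distances greater than $4$, will be designated as \emph{sockets}. They stay pinned until the end. We shall obey the following rule:
\begin{equation}\label{eq:rule}
\text{a vertex not adjacent to a socket is embedded only after its parents.}
\end{equation}
Then a pinned vertex never has more than $8D$ embedded neighbours. Indeed, at most $4D$ of its neighbours have at least its depth, and at most $4D$ are adjacent to a socket. So the hypothesis of Lemma~\ref{lem:embed} will always hold.

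Put $L=2\ell_0+2k+2$, $h=\lceil\theta^{-1/2}\rceil$, and $g=\lceil1/\theta\rceil\ge3k(L+h)$. Let $Y=Y_h$ and let $Y^+$ be the ball of radius $L$ around $Y$. Then
\[
|Y^+|\le(\Delta+1)^L2^{-h}n\le2^{-h/2}n<\tau n.
\]
Going through $V_1,\dots,V_m$, we alternately skip $g$ clusters and unite consecutive clusters into an \emph{interval}. The first $|\cZ|$ intervals are \emph{large} and have between $\theta^4n$ and $2\theta^4n$ vertices. The others are \emph{small} and have between $\tau n$ and $2\tau n$ vertices. We continue as long as at least $g$ clusters remain after the new interval.

The \emph{core} of an interval is obtained by removing $Y^+$, and its \emph{territory} is the ball of radius $L+h$ around it. The territories are pairwise disjoint and avoid $V_1,\dots,V_{kL}$. The ball of radius $L$ around a core avoids $Y$, and every ancestor of a core vertex lies in $Y$ or in the territory. The number of vertices outside all cores is at most
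\begin{equation}\label{eq:noncore}
(1/\tau+2)gb+\tau n+|Y^+|\le3\tau n.
\end{equation}

Finally we define the \emph{initial state}. Fix $Z^\circ\in\cZ$. By Proposition~\ref{prop:con}(i) there is a $\theta$-walk $Q^0,\dots,Q^{\ell_0}=Z^\circ$ with $Q^0_i=Z^\circ_{m+i}$ for all $i$. Set $Q^i=Z^\circ$ for $i>\ell_0$, and give every $u\in V_j$ the pin $Q^{\lfloor j/(2k)\rfloor}_{\lambda(u)}$. If the last clusters are renumbered $\dots,-1,0$, then they carry the pins $\dots,Q^0_{-1},Q^0_0$. So any $2k-1$ cyclically consecutive clusters take their pins in cyclic order from two consecutive boxes. As in Lemma~\ref{lem:repin}, this is a $\theta$-state. Every vertex $u$ in a territory has the pin $Z^\circ_{\lambda(u)}$.

\section{Absorbing lemma}\label{sec:abs}

Put $r=\lceil\theta^5n\rceil$ and $z=\lceil3\zeta n\rceil$.

\begin{prop}[Absorbing lemma]\label{prop:abs}
There are a set $I$ of $r$ sockets, a $\theta$-state obeying~\eqref{eq:rule}, and a set $O\subseteq V$ of size $r-z$ such that the following holds.
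\begin{enumerate}
\item The vertices of $Y$, the neighbours of sockets, and all vertices of large cores other than sockets are embedded. Outside $Y$ and the large territories, the state agrees with the initial one. All pins except those of sockets have space $V$.
\item The set of images, $O$, and $\cR$ are disjoint and have at most $\theta^3n$ vertices in total.
\item For every $r$-set $O'$ with $O\subseteq O'\subseteq V$ there is a bijection $\varphi\colon I\to O'$ with $\varphi(u)\in N_u$ for all $u\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
Whenever we embed a vertex $u$ in this proof, its pin has space $V$, so $|N_u|\ge\theta n$ by~\eqref{eq:cand}. At most $3M\theta^4n$ vertices will be embedded. Thus Lemma~\ref{lem:embed} always provides an image outside $\cR$. We begin by embedding $Y$ in order of decreasing depth.

Assign the large cores bijectively to the hubs in $\cZ$. Consider a large interval with $n'$ vertices, with core $C$ and hub $Z'$. By degeneracy, at most $n'/2+kb$ of its vertices have degree greater than $4D$. So $C$ has at least $\theta^4n/(3k)$ vertices of depth $0$ with a common label $a$. Since $(\Delta+1)^{4k+2}\le\theta^{-1/10}$, we can choose $r$ of them at pairwise distances greater than $4k+2$. Call them the \emph{candidates} for $Z'$. Apply Lemma~\ref{lem:repin} to the ball of radius $2k+1$ around $C$ and a $\theta$-walk from $Z^\circ$ to $(Z')^{+a}$. We do this for all large cores.

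Now we choose the sockets one by one. For an edge $e$ of $J$, let $c(e)$ be the number of sockets $u$ chosen so far with $e\subseteq N_u$. Let $\Omega$ be the distribution of $e\cup\{y\}$, where $e$ is drawn from $J$ with probability proportional to $\exp(-c(e))$ and $y\in V$ is uniform and independent. By Proposition~\ref{prop:con}(ii) and the definition of $J$, Corollary~\ref{cor:box} applies to $V,\dots,V,\Omega$. It yields a box $A$ that is $\theta$-attached to some $Z'\in\cZ$.

Let the next socket $u$ be an unused candidate for $Z'$, and let $a$ be its label. Apply Lemma~\ref{lem:repin} to $\{u\}$ and the walk of length $k$ from $(Z')^{+a}$ to $A^{+a}$. Then $u$, and no other vertex, receives the pin $A_k$. Embed all neighbours of $u$. From now on $N_u$ does not change. By~\eqref{eq:cand}, we have $|N_u|\ge\theta n$, and the random edge $e$ lies in $N_u$ with probability at least $\theta$.

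Hence each socket multiplies $\sum_e\exp(-c(e))$ by at most $1-0.6\,\theta$. This sum starts below $n^2$, so after $r$ steps
\begin{equation}\label{eq:pairs}
c(e)\ge0.6\,\theta r-2\log n\ge\theta r/2\quad\text{for every edge $e$ of $J$.}
\end{equation}
Next we embed, in order of decreasing depth, the remaining vertices of the large cores and their ancestors, leaving out the sockets. Sockets have depth $0$ and are nobody's parents, so~\eqref{eq:rule} is obeyed. This gives (i).

For every $u_0\in I$ fix an ordering of $V$ that starts with $N_{u_0}$ and in which every later vertex has at least $\theta n/q$ earlier neighbours in $J$. Proposition~\ref{prop:con}(iv) allows us to build it greedily. We claim that there are distinct vertices $y_u\in N_u$ for $u\in I$, avoiding $\cR$ and all images, with the following property.
\begin{itemize}
\item[$(*)$] For all $u_0\in I$ and $v\notin N_{u_0}$, at least $z$ sockets $u$ are such that $v\in N_u$ and $y_u$ precedes $v$ in the ordering for $u_0$.
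\end{itemize}
Choose the $y_u$ successively, each uniformly among the vertices of $N_u$ still available. At most $\theta^3n$ vertices ever become unavailable. Fix $u_0$ and $v$. Let $X_u$ indicate that $u$ is counted in $(*)$, and let $p_u$ be its conditional expectation given the earlier choices. At least $\theta n/(2q)$ earlier $J$-neighbours of $v$ remain available throughout. So~\eqref{eq:pairs} shows that, in every outcome,
\[
\sum_up_u\ge\frac{\theta n}{2q}\cdot\frac{\theta r}2\cdot\frac1n=:\mu\ge2z.
\]
Successive conditioning gives $\EE\exp\big(\sum_u((1-\mathrm e^{-1})p_u-X_u)\big)\le1$. Thus $\sum_uX_u<z$ has probability at most $\exp(-\mu/8)<n^{-2}$, and the claim follows.

Let $O$ consist of any $r-z$ of the vertices $y_u$. Then (ii) holds. For (iii) we check Hall's condition for a nonempty set $B\subseteq O'$. If every $N_u$ meets $B$, there is nothing to show. Otherwise take $u_0$ with $N_{u_0}\cap B=\varnothing$, and let $v$ be the first vertex of $B$ in the ordering for $u_0$. By $(*)$, at least $z$ sockets $u$ satisfy $v\in N_u$ and $y_u\notin B$. At least $|B\cap O|\ge|B|-z$ further sockets satisfy $y_u\in B$. Hence at least $|B|$ of the sets $N_u$ meet $B$.
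\end{proof}

\section{Covering lemma}\label{sec:cov}

\begin{prop}[Covering lemma]\label{prop:cov}
The state from Proposition~\ref{prop:abs} can be extended, without changing its images, to a $\ts$-state in which only the sockets are pinned and no vertex of $O$ is an image.
\end{prop}

The task is to preserve Proposition~\ref{prop:con}(iii) inside the set of unused vertices. For $U\subseteq V$ and $v\in V$, let $f_v(U)$ be the probability that the event described there fails when $x_1,\dots,x_p$ are drawn from $U$. Put
\[
\Psi(U)=\log\Big(\frac1n\sum_{v\in V}\exp\big(f_v(U)/\theta\big)\Big).
\]
We call $U$ \emph{good} if $|U|\ge\zeta n$ and $\Psi(U)\le2s^{-2}/\theta+1$.

\begin{lemma}\label{lem:light}
Let $U$ be good and let $w\colon U\to[0,1]$ have mean $\mu$. There are sets $X_1,\dots,X_k\subseteq U$ of size at least $\xi n$ with $\sum_i\max_{X_i}w\le k(\mu+4\eta)$, and a box with these spaces that is $\ts$-attached to a member of $\cZ$.
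\end{lemma}

\begin{proof}
As $U$ is good, at most $n\exp(-1/(4s\theta))\le\eta|U|$ vertices $v$ have $f_v(U)>1/(2p+2)$. Let $U'$ consist of the $\lceil\eta|U|\rceil$ lightest of the other vertices of $U$. Put $w_0=\max_{U'}w$ and $w'=\max\{w,w_0\}$. The mean $\mu'$ of $w'$ is at most $\mu+3\eta$.

Choose $v\in U'$ and $x_1,\dots,x_p\in U$ uniformly and independently. We have $w'(v)=w_0$, and $\sum_i(w'(x_i)-w_0)$ is nonnegative with mean $p(\mu'-w_0)$. By Markov's inequality, the average of $w'$ over $v,x_1,\dots,x_p$ is at most $\mu'$ with probability at least $1/(p+1)$. With probability at least $1/(2p+2)$ these vertices are, in addition, distinct and have a perfect fractional matching in $G$. In that case they span an edge of $G$ of weight at most $k\mu'$.

Let $W$ be the set of ordered edges $x$ in $U$ with $x^-\in\Gamma$ and $\sum_iw(x_i)\le k\mu'$. A union bound over positions gives $U_1,\dots,U_k\in\{U,U'\}$ such that $W$ has density at least $\frac12(p+1)^{-k-1}\ge2/q$ in their product. Split each $U_i$ according to $\lfloor w/\eta\rfloor$, and discard the parts with fewer than $\eta^2|U_i|$ vertices. This loses at most $2k\eta\le1/q$ in density. So $W$ has density at least $1/q$ in a product $X_1\times\dots\times X_k$ of remaining parts. These have size at least $\eta^3\zeta n\ge\xi n$, and $w$ varies by at most $\eta$ on each of them. Now apply Corollary~\ref{cor:box}.
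\end{proof}

\begin{lemma}\label{lem:pot}
For every nonempty $U\subseteq V$ there is $w\colon U\to[0,1]$ with the following property. Let $B\subseteq U$ satisfy $0<|B|\le2\tau n$ and $|U\setminus B|\ge\zeta n$. If the mean of $w$ on $B$ exceeds its mean on $U$ by at most $4\eta$, then $\Psi(U\setminus B)\le\Psi(U)+|B|/n$.
\end{lemma}

\begin{proof}
Let $g_v(y)$ be the failure probability in the definition of $f_v(U)$, conditioned on $x_1=y$. Let $(\omega_v)_{v\in V}$ be the probability distribution proportional to $\exp(f_v(U)/\theta)$, and put $w=1-\sum_v\omega_vg_v$.

Write $\EE_X$ for the average over $X$, and set $\kappa=|B|/|U\setminus B|\le2\tau/\zeta$. Then $\EE_{U\setminus B}=\EE_U+\kappa(\EE_U-\EE_B)$. We expand this in all $p$ coordinates and use that the event is symmetric in them. For $d_v=f_v(U\setminus B)-f_v(U)$ this gives
\[
\big|d_v-\kappa p(\EE_Ug_v-\EE_Bg_v)\big|\le\sum_{j\ge2}\binom pj(2\kappa)^j\le(2\kappa p)^2.
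\]
Hence $|d_v|\le2\kappa p\le\theta$, and $\sum_v\omega_vd_v\le4\eta\kappa p+(2\kappa p)^2$ by the assumption on $B$. Since $\exp(x)\le1+x+x^2$ for $|x|\le1$, we obtain
\[
\Psi(U\setminus B)-\Psi(U)=\log\sum_v\omega_v\exp(d_v/\theta)\le\frac{4\eta\kappa p}\theta+\frac{8\kappa^2p^2}{\theta^2}\le\frac{5\eta p}{\theta\zeta}\cdot\frac{|B|}n\le\frac{|B|}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
At any time let $U$ be the set of vertices outside $O\cup\cR$ that are not images. There are never more than $n-r$ images, so $|U|\ge z-|\cR|\ge\zeta n$. At the start $|U|\ge(1-\theta^3)n$. Hence Proposition~\ref{prop:con}(iii) gives $f_v(U)\le2s^{-2}$ for all $v$, and $\Psi(U)\le2s^{-2}/\theta$. We treat the small cores one by one, and each core $C$ will increase $\Psi(U)$ by at most $|C|/n$. Therefore $U$ stays good.

From now on, vertices outside the cores are embedded into $\cR$. The space of such a vertex $u$ will always be a set of at least $\xi n$ vertices, so $|N_u|\ge\ts\xi n$ by~\eqref{eq:cand}. An image is then available by Lemmata~\ref{lem:res} and~\ref{lem:embed} together with~\eqref{eq:noncore}.

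Let $C$ be the next small core. Take $w$ from Lemma~\ref{lem:pot} and let $\mu$ be its mean. Lemma~\ref{lem:light} provides $X_1,\dots,X_k$ and a box $A$ that is $\ts$-attached to some $Z'\in\cZ$. By averaging there is $a\in[k]$ with
\begin{equation}\label{eq:rot}
\sum_{u\in C}\max\{w(y)\colon y\in X_{\lambda(u)-a}\}\le(\mu+4\eta)|C|.
\end{equation}
There is a $\ts$-walk of length $\ell_0+k$ from $Z^\circ$ through $(Z')^{+a}$ to $A^{+a}$. The ball of radius $L$ around $C$ is still in its initial state, so we may apply Lemma~\ref{lem:repin} to $C$ and this walk.

Now embed $C$ and its pinned ancestors in order of decreasing depth, sending each $u\in C$ into $X_{\lambda(u)-a}$. This is possible, since by~\eqref{eq:cand} the set $N_u$ contains at least $\ts\xi n>3\tau n$ vertices of $X_{\lambda(u)-a}\subseteq U$, of which at most $2\tau n$ have been used for $C$. The set $U$ loses exactly the image of $C$. By~\eqref{eq:rot} and Lemma~\ref{lem:pot}, the value $\Psi(U)$ increases by at most $|C|/n$.

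After the last core, we embed all remaining vertices other than the sockets into $\cR$, again in order of decreasing depth.
\end{proof}

\section{The proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:fw}]
If $C$ is large in terms of $k$, then $(s^{D^{k-1}}\Delta)^{-C}\le\theta^{500k}$, and we are in Setup~\ref{setup}. Apply Propositions~\ref{prop:abs} and~\ref{prop:cov}. The set $O'$ of vertices that are not images has size $r$ and contains $O$. Map the sockets onto $O'$ as in Proposition~\ref{prop:abs}(iii). An edge of $F$ without sockets is mapped to an edge of $H$, by the definition of a state. Any other edge contains exactly one socket $u$, and it is mapped to an edge because the image of $u$ lies in $N_u$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:width}, and~\ref{thm:general}]
For Theorem~\ref{thm:width} take $s=\lceil\alpha^{-C_1}\rceil$, with $C_1$ large in terms of $k$. The width of $F$ is at least one, so for large $C$ the hypothesis forces $n\ge s^3$. By Lemmata~\ref{lem:59} and~\ref{lem:inherit} we can apply Theorem~\ref{thm:fw}, and the claim follows. For Theorem~\ref{thm:general} we argue in the same way, using the definition of $\hf_d(k)$ in place of Lemma~\ref{lem:59}. Here $s$ is large in terms of $k$ and $\alpha$, and $\gamma=1/s$.

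A blow-up with clusters of size at most $t$ has width at most $t$ and is $(D,D)$-sparse for $D=2kt$. Since $t\le D\le\alpha^{-D^{k-1}}$, Theorem~\ref{thm:width} applies to it as soon as $n\ge\alpha^{-(2C+1)D^{k-1}}$. This proves Theorem~\ref{thm:main}. The same calculation with $\gamma$ in place of $\alpha$ gives the last assertion of Theorem~\ref{thm:general}.
\end{proof}

Finally, we weaken the assumption of Theorem~\ref{thm:fw} so that it covers all hosts considered in~\cite{LS}. Boosting steps of this kind also appear there. We use the bound $\hf_1(s)\le1-1/(2(s-1))$, valid for every uniformity $s\ge2$, from~\cite[\S2]{LS}.

\begin{cor}\label{cor:conj}
Let $s>k\ge2$ and let $\cP$ be a family of $s$-vertex $k$-graphs with a Hamilton framework. There are $C=C(k)$ and $\gamma=\gamma(s)>0$ such that the following holds. Let $H$ be an $n$-vertex $k$-graph in which, for every vertex $v$, a proportion of at least $1-s^{-2}$ of the $s$-sets containing $v$ induce members of $\cP$. Then $H$ contains every $(D,\Delta)$-sparse $k$-graph on $n$ vertices of width at most $(\gamma^{D^{k-1}}/\Delta)^Cn$.
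\end{cor}

\begin{proof}
Let $\Phi$ be the framework. For a $k$-graph $R$, let $P(R)$ be the $s$-graph of all sets $S$ with $R[S]\in\cP$. Fix $\delta$ with $1-1/(2(s-1))<\delta<1-s^{-2}$, and let $s'$ be large. The family $\cQ$ of $s'$-vertex $s$-graphs with minimum vertex degree at least $\delta\binom{s'-1}{s-1}$ has a Hamilton framework $\Phi'$. Let $\cP'$ be the family of $s'$-vertex $k$-graphs $R$ with $P(R)\in\cQ$.

For $R\in\cP'$, consider the hypergraphs $\Phi(R[S])$ with $S\in\Phi'(P(R))$. Since $\Phi$ is consistent and $\Phi'(P(R))$ is tightly connected, they lie in one tight component of $R$. This component is aperiodic, and composing fractional matchings gives it a perfect fractional matching. Its choice is consistent because both $\Phi'$ and $\Phi$ are. So $\cP'$ has a Hamilton framework. By Lemma~\ref{lem:inherit} applied to $P(H)$, we can use Theorem~\ref{thm:fw} with $\cP'$, and the result follows with $\gamma=1/s'$.
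\end{proof}

In~\cite[Theorem~3.5]{LS} the $t$-graph of $t$-cliques of the host is assumed to satisfy a condition which implies that of Corollary~\ref{cor:conj} by averaging. The conclusion there is a spanning blow-up of a tight cycle in this $t$-graph. Corollary~\ref{cor:conj} shows that the clusters may have any sizes up to $c(\log n)^{1/(t-1)}$, which proves~\cite[Conjecture~12.5]{LS}.

\end{document}
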